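\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{\textbf{Existence and Stability of Time-Periodic Patterns in the Poisson--Nernst--Planck System with Large Permanent Charge}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Poisson--Nernst--Planck system, also called the drift-diffusion system, is the basic model of charge transport in semiconductors and ion channels. Its solutions converge to a steady state when the boundary data are in thermal equilibrium. We show that convergence can fail under a constant applied voltage, even in one space dimension, with two species, constant mobilities and no reaction terms. For any diffusion rates and any boundary concentrations, we find a length, a voltage and a smooth permanent charge for which the system has an orbitally asymptotically stable periodic solution. The proof treats a large permanent charge as a large advection, in the spirit of the work of Kong and Wei on population models. We first show that both species concentrate in spikes whose masses follow a system of ordinary differential equations, and that stable cycles of this system give periodic solutions. Next, we estimate the Floquet multipliers and prove that these solutions are stable. Finally, we construct a stable cycle for a device with seven interior spikes.
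\end{abstract}

\section{Introduction}
This paper concerns the large time behavior of the Poisson--Nernst--Planck (PNP) system
\begin{align}\label{pnp}
\left\{\begin{array}{ll}
\partial_tc_\pm=D_\pm\partial_x(\partial_xc_\pm\pm c_\pm\partial_x\phi),&0<x<L,\ t>0,\\
-\partial_x^2\phi=c_+-c_-+Q(x),&0<x<L,\ t>0,\\
c_\pm(0,t)=l_\pm,\quad c_\pm(L,t)=r_\pm,&t>0,\\
\phi(0,t)=V,\quad \phi(L,t)=0,&t>0.
\end{array}\right.
\end{align}
Here $c_\pm\ge0$ are the densities of positive and negative carriers, $\phi$ is the electric potential and $Q$ is the permanent charge, or doping profile. The diffusion rates $D_\pm>0$, the boundary concentrations $l_\pm,r_\pm>0$ and the voltage $V$ are constants. With the fluxes $J_\pm=-D_\pm(\partial_xc_\pm\pm c_\pm\partial_x\phi)$, the total current $J_+-J_--\partial_x\partial_t\phi$ is independent of $x$. It is the quantity that one measures.

System \eqref{pnp} is van Roosbroeck's model of a semiconductor device \cite{vR,MRS} and the standard continuum model of ion transport through membranes and channels \cite{Rub,EL}. We answer the following question.
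\begin{itemize}
\item[(P).] All data in \eqref{pnp} are independent of time. Does every solution converge to a steady state?
\end{itemize}

\subsection{Convergence and Steady States}
If $l_+e^V=r_+$ and $l_-e^{-V}=r_-$, the data are in thermal equilibrium and the free energy decreases along solutions. In this case Gajewski \cite{Gaj} and Gajewski and Gr\"oger \cite{GG} proved convergence, also in higher dimensions. Constantin, Ignatova and Lee \cite{CIL} proved global stability of one-dimensional steady states that carry a weak current, without permanent charge and with coupling to a fluid. For general data, Fang and Ito \cite{FI} obtained a finite-dimensional global attractor. Their result does not say what dynamics the attractor carries.

Far from equilibrium, most work concerns steady states. Their multiplicity for sign-changing $Q$ was studied by Rubinstein \cite{Rub}, Steinr\"uck \cite{St}, Ward, Reyna and Odeh \cite{WRO}, and Eisenberg and Liu \cite{EL}. Gavish, Liu and Eisenberg \cite{GLE} examined whether bistable variants of the model can explain the spontaneous switching of channel currents.

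Oscillations are well known in extended models. They use a field-dependent mobility, impact ionization or an external circuit; see \cite{Sch}. To our knowledge, (P) has remained open, and no nonconvergent solution of \eqref{pnp} was known.

\subsection{Permanent Charge and Large Advection}
Kong and Wei \cite{KW} studied the population model $u_t=\nabla\cdot(\nabla u-\chi u\nabla A)+f(u)$ for large $\chi$. Their idea is that the transport operator has an approximate kernel spanned by Gaussians at the non-degenerate maxima of $A$. Testing the equation against cut-off functions gives finitely many balance conditions. These determine the heights of the spikes and also their stability.

The same operator appears in \eqref{pnp} when $Q\approx\chi A''$. Then $c_+$ concentrates at the maxima of $A$ and $c_-$ at the minima. There is no source term, so the balance conditions now involve the exponentially small fluxes between spikes. For linear equations such fluxes are described by Kramers' law, and the limit is justified in \cite{PSV,ET}. In \eqref{pnp}, each spike of one species sits on a barrier of the other species and changes its height. We use this coupling to build an oscillator.

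\subsection{Motivations and Main Results}
Let $K\ge2$ be even, $0=x_0<x_1<\dots<x_K=L$, $\sigma_k=(-1)^k$ and $\mu_0,\dots,\mu_K>0$. We identify the indices $\pm$ with $\pm1$. Consider functions $\Phi=\Phi_\chi\in C^\infty[0,L]$ and numbers $\epsilon=\epsilon_\chi>0$, and put $w_\pm=\sqrt\epsilon\,e^{\mp\Phi}$. Our first hypothesis is:
\begin{itemize}
\item[(H1).] $w_\pm\,dx\rightharpoonup\sum_{\sigma_k=\pm}\mu_k\delta_{x_k}$ weakly as measures on $[0,L]$, as $\chi\to\infty$.
\end{itemize}
For example, take a smooth $A$ with $A(x_k)=\sigma_k$, $A'(x_k)=0$, $A''(x_k)=-\sigma_k$ and $|A|<1$ elsewhere, and set
\begin{align}\label{example}
\Phi=-\chi A+B,\qquad \epsilon=\frac{\chi}{2\pi}e^{-2\chi}.
\end{align}
By Laplace's method, (H1) holds with $\mu_k=e^{-\sigma_kB(x_k)}$, halved for $k=0,K$. Hence any weights can be obtained with a suitable smooth $B$.

Fix positive constants $\alpha_{-1},\alpha_0,\alpha_K,\alpha_{K+1}$, and choose the data in \eqref{pnp} as
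\begin{align}\label{data}
\begin{gathered}
Q=-\Phi'',\qquad V=\Phi(0)-\Phi(L),\\
l_+=\alpha_0w_+(0),\quad l_-=\alpha_{-1}w_-(0),\quad r_+=\alpha_Kw_+(L),\quad r_-=\alpha_{K+1}w_-(L).
\end{gathered}
\end{align}
We expect a spike of the species $\sigma_k$, with some mass $M_k$, at each interior point $x_k$. Let $G$ be the Dirichlet Green function of $-\partial_x^2$ on $(0,L)$. For $M=(M_1,\dots,M_{K-1})$ define
\begin{align}\label{flux}
\begin{aligned}
\psi^M&=\sum_{k=1}^{K-1}\sigma_kM_kG(\cdot,x_k),\\
\alpha_k(M)&=\mu_k^{-1}M_ke^{\sigma_k\psi^M(x_k)},&&1\le k\le K-1,\\
F_k(M)&=D_{-\sigma_k}\mu_k^{-1}e^{\sigma_k\psi^M(x_k)}(\alpha_{k-1}-\alpha_{k+1}),&&0\le k\le K.
\end{aligned}
\end{align}
Formally, $F_k$ is the flux of the species $-\sigma_k$ across $x_k$. In the slow time $s=\epsilon t$, the balance of mass gives the reduced problem
\begin{align}\label{reduced}
\dot M_k=F_{k-1}(M)-F_{k+1}(M),\qquad 1\le k\le K-1.
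\end{align}
Put $x_{-1}=0$, $x_{K+1}=L$ and $\Omega_k=[x_{k-1},x_{k+1}]$ for $0\le k\le K$. The reduced current is
\[
I^0(M)=-L^{-1}\sum_{k=0}^K\sigma_k|\Omega_k|F_k(M).
\]
We call a nonconstant periodic solution \emph{linearly stable} if $1$ is an algebraically simple Floquet multiplier and all other multipliers lie in the open unit disc. Our second hypothesis is:
\begin{itemize}
\item[(H2).] \eqref{reduced} has a linearly stable periodic solution $\gamma(s)\in(0,\infty)^{K-1}$, and $I^0(\gamma(s))$ is not constant.
\end{itemize}

\begin{theorem}\label{thm1}
Assume (H1) and (H2). For large $\chi$, system \eqref{pnp} with the data \eqref{data} has a positive time-periodic solution whose total current is not constant. With $\gamma_0=\mu_0\alpha_0$ and $\gamma_K=\mu_K\alpha_K$, it satisfies
\begin{align}\label{profile}
c_\pm(\cdot,s/\epsilon)=\sum_{\sigma_k=\pm}\mu_k^{-1}\gamma_k(s)\,w_\pm\mathbf 1_{\Omega_k}+o(1)\quad\text{in }L^1(0,L)
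\end{align}
as $\chi\to\infty$, uniformly for $s$ in bounded intervals.
\end{theorem}

In the case \eqref{example}, the terms in \eqref{profile} are asymptotically Gaussian spikes of width $\chi^{-1/2}$. Our next result concerns their stability.

\begin{theorem}\label{thm2}
For large $\chi$, the solution in Theorem \ref{thm1} is linearly stable. It is orbitally exponentially stable in $H^1(0,L)^2$, with asymptotic phase. A linearly stable periodic solution persists under small changes of $D_\pm,l_\pm,r_\pm,V$, and of $Q$ in $L^2(0,L)$.
\end{theorem}

We then verify (H2) for $K=8$. This gives a negative answer to (P).

\begin{theorem}\label{thm3}
Let $D_\pm$, $l_\pm$ and $r_\pm$ be any positive numbers. There exist $L>0$, $V\in\mathbb R$ and $Q\in C^\infty[0,L]$, with $Q(0)=l_--l_+$ and $Q(L)=r_--r_+$, such that \eqref{pnp} has a positive, linearly stable periodic solution with nonconstant total current. In particular, there is a nonempty open set of positive initial data whose solutions do not converge to a steady state.
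\end{theorem}

\begin{remark}
Theorem \ref{thm3} covers Ohmic contacts, where $l_+l_-=r_+r_-$ and the contacts are neutral. It also covers two identical baths, where the voltage is the only driving force, and it allows $D_+=D_-$. By Theorem \ref{thm2}, $Q$ may instead be taken piecewise constant. The same functions solve the PNP system on a cylinder with insulating sides, so convergence fails in every dimension.
\end{remark}

Section \ref{sec2} constructs the periodic solutions and Section \ref{sec3} proves their stability. In Section \ref{sec4} we find a stable cycle of the reduced problem and prove Theorem \ref{thm3}. Section \ref{sec5} lists some open questions.

\section{Construction of Oscillating Spikes}\label{sec2}
We first recall some standard facts from \cite{Henry}. After solving for $\phi$, system \eqref{pnp} is a semilinear parabolic equation whose nonlinearity is a polynomial map from $H^1$ to $L^2$. It defines a local semiflow on the $H^1$ pairs that satisfy the boundary conditions. Solutions are smooth for $t>0$ and exist as long as they are bounded in $H^1$. The semiflow is compact at positive times on bounded families of orbits. By the maximum principle, nonnegative data give positive solutions.

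Write $\phi=\Phi-\Phi(L)+\psi$ and $J_z=\epsilon j_z$ for $z=\pm$, and introduce the Slotboom variables $a_z=c_ze^{z\psi}/w_z$. Since $w_+w_-=\epsilon$, system \eqref{pnp} becomes
\begin{align}\label{slow}
\left\{\begin{array}{l}
c_z=w_ze^{-z\psi}a_z,\qquad \partial_xa_z=-D_z^{-1}w_{-z}e^{z\psi}j_z,\qquad \partial_sc_z=-\partial_xj_z,\\
-\psi_{xx}=c_+-c_-,\qquad \psi(0)=\psi(L)=0,\\
(a_+,a_-)(0)=(\alpha_0,\alpha_{-1}),\qquad (a_+,a_-)(L)=(\alpha_K,\alpha_{K+1}).
\end{array}\right.
\end{align}
Below, $C$ and $c$ are positive constants independent of $\chi$, and $o(1)\to0$ as $\chi\to\infty$.

\subsection{Approximate Solution}
For a function $f$ on $[0,L]$ put
\[
\|f\|_z^2=\int_0^L|f|^2w_z\,dx,\qquad [f]_z^2=\int_0^L\frac{|f_x|^2}{w_z}\,dx,\qquad
\langle f\rangle_k=\frac1{m_k}\int_{\Omega_k}fw_{\sigma_k}\,dx,
\]
where $m_k=\int_{\Omega_k}w_{\sigma_k}dx\to\mu_k$. For each $z$, the cells $\Omega_k$ with $\sigma_k=z$ partition $[0,L]$.

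Our cut-off functions are adapted to the weights. For $-1\le k\le K+1$, let $\zeta_k$ be the continuous function with $\zeta_k(x_k)=1$,
\[
\zeta_k'=w_{-\sigma_k}/m_{k-1}\ \text{ on }\Omega_{k-1},\qquad \zeta_k'=-w_{-\sigma_k}/m_{k+1}\ \text{ on }\Omega_{k+1},
\]
and $\zeta_k=0$ elsewhere. Cells with an index outside $\{0,\dots,K\}$ are omitted. Thus $0\le\zeta_k\le1$, and $\zeta_k(0)=\zeta_k(L)=0$ for $1\le k\le K-1$.

\begin{lemma}\label{lem21}
Let $f\in H^1(0,L)$, $0\le k\le K$ and $z=\sigma_k$. Uniformly in $f$,
\begin{gather}
\int_{\Omega_k}\big(|f-f(x_k)|^2+|f-\langle f\rangle_k|^2\big)(1+w_z)\,dx\le o(1)[f]_{-z}^2,\label{P1}\\
\|f\|_{L^2}\le C\|f\|_z+o(1)[f]_{-z},\label{P2}\\
\|(f-f(x_k))\mathbf 1_{\Omega_k}\|_z+\|\zeta_kf-f(x_k)\mathbf 1_{\Omega_k}\|_z\le o(1)\|f\|_{H^1}.\label{P3}
\end{gather}
For $k=-1$ and $k=K+1$ we have $\|\zeta_kf\|_{\sigma_k}\le o(1)\|f\|_{H^1}$.
\end{lemma}
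\begin{proof}
By the Cauchy--Schwarz inequality,
\[
|f(x)-f(x_k)|^2\le\Big|\int_{x_k}^xw_{-z}\Big|\,[f]_{-z}^2 .
\]
The first factor on the right is bounded. By (H1), it tends to zero uniformly on compact subsets of $\Omega_k$ that contain no node other than $x_k$. The measure $(1+w_z)dx$ gives arbitrarily small mass to small neighborhoods of the adjacent nodes. This proves \eqref{P1} for $f(x_k)$, and averaging gives it for $\langle f\rangle_k$. Summing over the cells with $\sigma_k=z$ gives \eqref{P2}.

The first term in \eqref{P3} is controlled by $|f(x)-f(x_k)|^2\le|x-x_k|\|f\|_{H^1}^2$ and (H1). Next, $[\zeta_k]_{-\sigma_k}\le C$, and $\zeta_k(x_i)=\delta_{ik}$ when $0\le i\le K$ and $\sigma_i=\sigma_k$. Hence \eqref{P1} gives $\|\zeta_k-\mathbf 1_{\Omega_k}\|_{\sigma_k}\to0$ for $0\le k\le K$, and $\|\zeta_k\|_{\sigma_k}\to0$ for $k=-1,K+1$. The remaining claims follow.
\end{proof}

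Let $X$ be the set of nonnegative pairs $a=(a_+,a_-)\in H^1(0,L)^2$ with the boundary values in \eqref{slow}, and put
\[
E(a)=\sum_z[a_z]_{-z}^2 .
\]
For given masses $M$, our ansatz is
\begin{align}\label{ansatz}
a_z^M=\sum_{-1\le k\le K+1,\ \sigma_k=z}\alpha_k(M)\zeta_k .
\end{align}
It lies in $X$, satisfies $a^M_{\sigma_k}(x_k)=\alpha_k(M)$, and has $E(a^M)\le C$.

\subsection{Projected Problem}
Each $a\in X$ determines $\psi$ as the unique minimizer in $H_0^1$ of the strictly convex functional
\begin{align}\label{PB}
\int_0^L\Big(\frac12\psi_x^2+w_+a_+e^{-\psi}+w_-a_-e^{\psi}\Big)dx .
\end{align}
It then determines $c$ and $j$ through \eqref{slow}. For fixed $\chi$, the correspondence between $a$ and $c$ is a homeomorphism in $H^1$, so we may use $a$ as the state. Define
\[
M_k=\int_0^L\zeta_kc_{\sigma_k}\,dx\quad(1\le k\le K-1),\qquad \bar j_k=\langle j_{-\sigma_k}\rangle_k\quad(0\le k\le K).
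\]
Testing $\partial_sc_z=-\partial_xj_z$ against $\zeta_k$ gives the exact balance
\begin{align}\label{balance}
\dot M_k=\bar j_{k-1}-\bar j_{k+1}.
\end{align}

\begin{lemma}\label{lem22}
Fix $R>0$. Uniformly over $a\in X$ with $E(a)\le R$,
\begin{gather}
\|a\|_\infty+\|\psi\|_{H^1}+|M|+\sum_z\|j_z\|_{-z}\le C,\label{bounds}\\
\|\psi-\psi^M\|_\infty=o(1),\qquad a_{\sigma_k}(x_k)=\alpha_k(M)+o(1),\qquad \bar j_k=F_k(M)+o(1).\label{approx}
\end{gather}
\end{lemma}
\begin{proof}
We have $|a_z(x)-a_z(0)|\le C[a_z]_{-z}$, so $a$ is bounded. Comparing $\psi$ with $0$ in \eqref{PB} bounds $\|\psi\|_{H^1}$. Hence $0\le c_z\le Cw_z$, and \eqref{bounds} follows.

By \eqref{P1} and \eqref{P3}, for $0\le k\le K$ and $z=\sigma_k$,
\begin{align}\label{local}
\int_{\Omega_k}\big|c_z-e^{-z\psi(x_k)}a_z(x_k)w_z\big|\,dx=o(1).
\end{align}
Therefore $M_k=\mu_ke^{-z\psi(x_k)}a_z(x_k)+o(1)$ for $1\le k\le K-1$. Now insert \eqref{local} into $\psi=\int G(\cdot,y)(c_+-c_-)dy$. The end spikes do not contribute, since $G(\cdot,0)=G(\cdot,L)=0$. This gives the first two claims in \eqref{approx}.

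For the third, let $z=-\sigma_k$ and integrate the equation for $\partial_xa_z$ over $\Omega_k$. By \eqref{P3} and \eqref{bounds},
\[
D_z\big(a_z(x_{k-1})-a_z(x_{k+1})\big)=\int_{\Omega_k}e^{z\psi}j_zw_{\sigma_k}\,dx=\mu_ke^{z\psi(x_k)}\bar j_k+o(1).
\]
Comparison with \eqref{flux} completes the proof.
\end{proof}

\subsection{Nonlinear Estimates}
We next show that a bound on $E$ is propagated by the flow. Put $\mathcal D=\sum_z[j_z]_z^2$.

\begin{proposition}\label{prop21}
Let $\mathcal K\subset(0,\infty)^{K-1}$ be compact. There is $R_0$ such that, for fixed $R\ge R_0$ and $T\ge1$, the following holds when $\chi$ is large. Suppose that $a(0)\in X$ and $E(a(0))\le R$. As long as $s\le T$ and $M(s)\in\mathcal K$, the solution exists and satisfies
\begin{align}\label{apriori}
E(a(s))\le C,\qquad \int_0^s\big(\mathcal D+\|\psi_s\|_{H^1}^2\big)\,ds'\le C,\qquad E(a(s))\le R\ \text{ if }s\ge1 .
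\end{align}
\end{proposition}
\begin{proof}
Consider
\[
\mathcal E=\sum_zD_z\int_0^Le^{-z\psi}\frac{(\partial_xa_z)^2}{w_{-z}}\,dx=\sum_zD_z^{-1}\int_0^Le^{z\psi}j_z^2w_{-z}\,dx .
\]
There is $b\ge1$, depending on $\mathcal K$ but not on $R$, such that $b^{-1}E\le\mathcal E\le bE$ whenever $M\in\mathcal K$ and $\|\psi-\psi^M\|_\infty\le1$. We work on a time interval on which $M\in\mathcal K$ and $E\le2b^2R$. Lemma \ref{lem22} applies there.

The Poisson equation gives
\begin{align}\label{current}
\psi_{xs}=j_+-j_--I,\qquad I=\frac1L\int_0^L(j_+-j_-)\,dx ,
\end{align}
so that $\epsilon I$ is the total current. By \eqref{P2} and \eqref{bounds},
\begin{align}\label{psis}
\|\psi_s\|_{H^1}\le C+o(1)\mathcal D^{1/2}.
\end{align}
We have $\partial_sa_z=-e^{z\psi}\partial_xj_z/w_z+z\psi_sa_z$, and $\partial_sa_z$ vanishes at both ends. An integration by parts yields
\[
\dot{\mathcal E}=\sum_z\int_0^L\Big(-2e^{z\psi}\frac{(\partial_xj_z)^2}{w_z}+2z\psi_sa_z\partial_xj_z-\frac z{D_z}\psi_se^{z\psi}j_z^2w_{-z}\Big)dx .
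\]
The last two terms contribute at most $C\|\psi_s\|_\infty(\mathcal D^{1/2}+1)$. By \eqref{psis},
\begin{align}\label{diss}
\dot{\mathcal E}\le-c\mathcal D+C .
\end{align}

On the other hand, \eqref{P1} for $j_z$ and $\bar j_k=F_k(M)+o(1)$ give
\[
\mathcal E\le R_*+o(1)\mathcal D,
\]
where $R_*$ depends on $\mathcal K$ but not on $R$. Thus, for large $\chi$, \eqref{diss} implies $\dot{\mathcal E}\le-bR$ whenever $\mathcal E\ge R_*+1$.

Take $R_0=b(R_*+1)$. Since $\mathcal E(0)\le bR$, we obtain $\mathcal E\le bR$ throughout, and $\mathcal E\le R_*+1$ for $s\ge1$. Hence $E\le b^2R$, which closes the continuity argument, and $E\le R$ for $s\ge1$. For fixed $\chi$, this bounds $c$ in $H^1$, so the solution continues. The integral bound follows from \eqref{diss} and \eqref{psis}.
\end{proof}

\subsection{Reduced Problem}
By \eqref{balance} and \eqref{approx}, the solutions in Proposition \ref{prop21} satisfy
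\begin{align}\label{shadow}
\dot M_k=F_{k-1}(M)-F_{k+1}(M)+o(1),
\end{align}
uniformly in time and in the initial data. We use this to define a return map.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $T_0$ be the period of $\gamma$. Put $M^0=\gamma(0)$ and $\Sigma=\{M:(M-M^0)\cdot\dot\gamma(0)=0\}$. Choose a compact neighborhood $\mathcal K$ of the orbit, and fix $R\ge R_0$ with $E(a^{M^0})\le R$ for large $\chi$.

Choose $\tau>0$ with $\dot\gamma(s)\cdot\dot\gamma(0)>0$ for $|s|\le2\tau$. Let $\mathcal U$ be a small closed ball around $M^0$ that meets the orbit on $\Sigma$ only at $M^0$. By (H2), we may assume that solutions of \eqref{reduced} starting in $\mathcal U$ stay in the interior of $\mathcal K$. We may also assume that they converge uniformly to the orbit, with asymptotic phase in $(-\tau/2,\tau/2)$.

Write $\alpha(M)=(\alpha_1,\dots,\alpha_{K-1})$, and use the maximum norm on such vectors. The map $\alpha$ is injective on $(0,\infty)^{K-1}$, because $(\log\alpha_k)_k$ is the gradient of the strictly convex function
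\[
\sum_kM_k\Big(\log\frac{M_k}{\mu_k}-1\Big)+\frac12\int_0^L(\psi^M_x)^2dx .
\]
By compactness, there is $\eta>0$ such that $|\alpha(M)-\alpha(M^0)|\le2\eta$ implies $M\in\mathcal U$, for all nonnegative $M$ within the bound \eqref{bounds}.

Finally, choose a large integer $m$. Each solution of \eqref{reduced} from $\mathcal U$ then has $\dot M\c\relax\cdot\dot\gamma(0)>0$ on $[mT_0-\tau,mT_0+\tau]$. It crosses $\Sigma$ once in the interior of this interval, at a point where $|\alpha(M)-\alpha(M^0)|<\eta/2$. Put $T=mT_0+\tau$.

The set
\[
\mathcal C=\big\{a\in X:\ E(a)\le R,\ |a_{\sigma_k}(x_k)-\alpha_k(M^0)|\le\eta\ \text{ for }1\le k\le K-1\big\}
\]
is closed, bounded and convex in $H^1$, and it contains $a^{M^0}$. Let $\chi$ be large and $a(0)\in\mathcal C$. Lemma \ref{lem22} gives $M(0)\in\mathcal U$. By Proposition \ref{prop21}, \eqref{shadow} and Gronwall's inequality, the solution exists on $[0,T]$, and $M(s)$ is $C^1$-close to the solution of \eqref{reduced} with the same initial value.

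Hence $M(s)$ crosses $\Sigma$ transversally at a unique time in $(mT_0-\tau,mT_0+\tau)$. By \eqref{apriori} and \eqref{approx}, the state at that time lies in $\mathcal C$. This defines a continuous compact map of $\mathcal C$ into itself. Schauder's theorem gives a fixed point, and so a positive periodic solution with a period $T_\chi\in(mT_0-\tau,mT_0+\tau)$.

As $\chi\to\infty$, any subsequential limit of $M(s)$ is a periodic solution of \eqref{reduced} starting in $\mathcal U\cap\Sigma$. It must be $\gamma$. Thus $M\to\gamma$ uniformly on $[0,T]$ and $T_\chi\to mT_0$. Formula \eqref{profile} follows from \eqref{local}.

Lastly, \eqref{current} and \eqref{P1} give $I=I^0(M)+o(1)(1+\mathcal D^{1/2})$. So $I\to I^0(\gamma)$ in $L^2(0,T)$, and $I$ is not constant for large $\chi$.
\end{proof}

\section{Floquet Estimates and Stability Analysis}\label{sec3}
From now on, $(c,a,j,\psi)$ is the periodic solution just constructed. It satisfies \eqref{bounds}, \eqref{approx} and \eqref{apriori} on $[0,T]$.

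\subsection{Formulation of the Linearized Problem}
The linearization of \eqref{slow} is
\begin{align}\label{lin}
\left\{\begin{array}{l}
\hat a_z=e^{z\psi}\hat c_z/w_z+z\hat\psi a_z,\qquad
\partial_x\hat a_z=-D_z^{-1}w_{-z}e^{z\psi}(\hat j_z+z\hat\psi j_z),\\
\partial_s\hat c_z=-\partial_x\hat j_z,\qquad -\hat\psi_{xx}=\hat c_+-\hat c_-,\qquad
\hat a_z=\hat\psi=0\ \text{ at }x=0,L .
\end{array}\right.
\end{align}
Its monodromy operator $\mathcal M:\hat c(0)\mapsto\hat c(T_\chi)$ is compact on $H_0^1(0,L)^2$. It has the eigenvalue $1$, with eigenfunction $\partial_sc(0)$.

We estimate \eqref{lin} in a weak norm. Define $u_z$, up to an additive constant, by $\partial_xu_z=\hat c_z$ and $\partial_su_z=-\hat j_z$. Put
\[
\|\hat c\|_*^2=\sum_z\min_{b_z}\|u_z-b_z\|_{-z}^2,\qquad P=\sum_z[u_z]_z^2,\qquad \bar u_k=\langle u_{-\sigma_k}\rangle_k ,
\]
where the minima are over constants. The perturbed masses are
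\[
\hat M_k=\int_0^L\zeta_k\hat c_{\sigma_k}dx=\bar u_{k+1}-\bar u_{k-1},\qquad 1\le k\le K-1.
\]
Hence \eqref{P1} gives
\begin{align}\label{equiv}
c|\hat M|\le\|\hat c\|_*\le C|\hat M|+o(1)P^{1/2}.
\end{align}
We normalize $u_z$ so that the minima are attained at $b_z=0$ when $s=0$. We prove the next two results for real solutions. They extend to complex ones by linearity.

\begin{lemma}\label{lem31}
We have $\|\hat c(s_2)\|_*\le C\|\hat c(s_1)\|_*$ for $0\le s_1\le s_2\le T$, and
\[
\sup_{[0,T]}\sum_z\|u_z\|_{-z}^2+\int_0^T\big(P+\|\hat\psi\|_{H^1}^2\big)\,ds\le C\|\hat c(0)\|_*^2 .
\]
\end{lemma}
\begin{proof}
Inserting \eqref{lin} into $\int_0^L\partial_x(\hat a_zu_z)dx=0$, we get
\[
\int_0^L\Big(\frac{w_{-z}e^{z\psi}}{D_z}u_z\partial_su_z+e^{z\psi}\frac{(\partial_xu_z)^2}{w_z}\Big)dx
=z\int_0^L\hat\psi\Big(\frac{w_{-z}e^{z\psi}}{D_z}j_zu_z-a_z\partial_xu_z\Big)dx .
\]
Let $N=\sum_zD_z^{-1}\int e^{z\psi}u_z^2w_{-z}dx$. By \eqref{bounds},
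\[
\dot N+cP\le C\|\psi_s\|_\infty N+C\|\hat\psi\|_\infty\big(N^{1/2}+P^{1/2}\big).
\]
The function $\hat\psi_x$ equals $u_--u_+$ minus its mean. So \eqref{P2} gives
\[
\|\hat\psi\|_{H^1}\le CN^{1/2}+o(1)P^{1/2}.
\]
With a smaller $c$, we obtain $\dot N+cP\le C(1+\|\psi_s\|_\infty)N$. Gronwall's inequality and \eqref{apriori} give the second claim. Normalizing $u_z$ at time $s_1$ instead gives the first.
\end{proof}

\subsection{Spectrum Analysis}
Let $\Xi(s)$ be the fundamental matrix, with $\Xi(0)$ the identity, of the variational equation
\begin{align}\label{var}
\dot\xi_k=\big(F_{k-1}'(\gamma)-F_{k+1}'(\gamma)\big)\xi .
\end{align}

\begin{proposition}\label{prop31}
Uniformly over solutions of \eqref{lin},
\[
\sup_{[0,T]}|\hat M(s)-\Xi(s)\hat M(0)|\le o(1)\|\hat c(0)\|_* .
\]
\end{proposition}
\begin{proof}
Take a sequence $\chi\to\infty$ and solutions with $\|\hat c(0)\|_*\le1$. It suffices to show that a subsequence of $\hat M$ converges uniformly to a solution of \eqref{var}.

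Put $\bar a_i=\langle\hat a_{\sigma_i}\rangle_i$ for $0\le i\le K$, and $\bar a_i=0$ for other $i$. For $-1\le k\le K+1$ and $z=-\sigma_k$, let
\[
Y_k=\int_0^L\zeta_kw_{\sigma_k}e^{z\psi}u_z\,dx .
\]
Testing the equation for $\partial_x\hat a_z$ against $\zeta_k$ gives
\begin{align}\label{Y}
\dot Y_k=-D_z(\bar a_{k-1}-\bar a_{k+1})+z\int_0^L\zeta_kw_{\sigma_k}e^{z\psi}\big(\hat\psi j_z+\psi_su_z\big)dx .
\end{align}
Since $|\bar a_i|\le C(P^{1/2}+\|\hat\psi\|_\infty)$, the right side is bounded in $L^2(0,T)$ by Lemma \ref{lem31} and \eqref{apriori}. Hence a subsequence of each $Y_k$ converges uniformly.

By Lemma \ref{lem21}, $Y_{-1}$ and $Y_{K+1}$ tend to zero, and
\[
Y_k=\mu_ke^{z\psi(x_k)}\bar u_k+o(1),\qquad 0\le k\le K.
\]
Also $\psi(x_k)\to\psi_k:=\psi^\gamma(x_k)$ uniformly in $s$. Thus $\bar u_k\to U_k$ and $\hat M\to\xi$ uniformly, where $\xi_k=U_{k+1}-U_{k-1}$.

We now identify the limits of the terms in \eqref{Y}. By \eqref{P1}, $u_z$ converges in $L^2((0,L)\times(0,T))$ to the step function equal to $U_k$ on the cells with $\sigma_k=-z$. Therefore $\hat\psi\to\psi^\xi$ in $L^2(0,T;H^1)$.

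For $1\le i\le K-1$, the first equation of \eqref{lin} and \eqref{P3} give
\[
\bar a_i\to\mu_i^{-1}e^{\sigma_i\psi_i}\xi_i+\sigma_i\psi^\xi(x_i)\alpha_i(\gamma)=\alpha_i'(\gamma)\xi\quad\text{in }L^2(0,T).
\]
For $k=-1$ and $k=K+1$, the integral in \eqref{Y} tends to zero in $L^2(0,T)$. So $\bar a_0$ and $\bar a_K$ tend weakly to zero. Since the boundary values $\alpha_i$ are constants, $\bar a_i\rightharpoonup\alpha_i'(\gamma)\xi$ holds for all $-1\le i\le K+1$.

For $0\le k\le K$, we have $\psi_s(x_k,\cdot)\rightharpoonup\dot\psi_k$ in $L^2(0,T)$. By \eqref{P3} and \eqref{approx}, the integral in \eqref{Y} converges weakly to
\[
\mu_ke^{z\psi_k}\big(\psi^\xi(x_k)F_k(\gamma)+\dot\psi_kU_k\big).
\]
We pass to the limit in \eqref{Y}. The terms with $\dot\psi_k$ cancel, and
\[
\dot U_k=-\frac{D_{-\sigma_k}}{\mu_k}e^{\sigma_k\psi_k}(\alpha_{k-1}'-\alpha_{k+1}')\xi-\sigma_k\psi^\xi(x_k)F_k(\gamma)=-F_k'(\gamma)\xi .
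\]
Hence $\xi$ solves \eqref{var}.
\end{proof}

\subsection{Stability Analysis}
\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that, along a sequence $\chi\to\infty$, the eigenvalues of $\mathcal M$ with modulus at least $1$ have total algebraic multiplicity at least two. Then $\mathcal M$ has a two-dimensional complex invariant subspace $Z$ on which both eigenvalues have modulus at least $1$.

Give $Z$ the Hilbert norm $\|\cdot\|_*$. Lemma \ref{lem31} shows that $\|\mathcal M|_Z\|\le C$. Since $|\det\mathcal M|_Z|\ge1$, the inverse is bounded as well. For $\hat c(0)\in Z$, we use Lemma \ref{lem31}, \eqref{equiv} and Proposition \ref{prop31} to get
\[
\|\hat c(0)\|_*^2\le C\|\hat c(T_\chi)\|_*^2\le C\int_0^{T_\chi}\|\hat c\|_*^2\,ds\le C|\hat M(0)|^2+o(1)\|\hat c(0)\|_*^2 .
\]
Thus the map $\hat c\mapsto\hat M$ is bounded above and below on $Z$, uniformly in $\chi$.

In an orthonormal basis of $Z$, let $\Pi_\chi$ and $B_\chi$ be the matrices of this map and of $\mathcal M|_Z$. Proposition \ref{prop31} gives $\Xi(mT_0)\Pi_\chi-\Pi_\chi B_\chi\to0$. Along a subsequence we obtain $\Xi(mT_0)\Pi=\Pi B$, where $\Pi$ has rank two and both eigenvalues of $B$ have modulus at least $1$. This contradicts (H2), since $\Xi(mT_0)=\Xi(T_0)^m$.

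So the periodic solution is linearly stable. For semilinear parabolic equations, a linearly stable periodic orbit is orbitally exponentially stable with asymptotic phase, and it persists under small smooth changes of the equation \cite[Sections 8.2--8.3]{Henry}. The charge $Q$ enters only through $\phi$, so the nonlinearity depends smoothly on $Q\in L^2$. This proves the remaining claims.
\end{proof}

\section{A Device with Eight Junctions}\label{sec4}
In this section $K=8$. We prove the following result.

\begin{proposition}\label{prop41}
Let $D_\pm>0$ and $\Theta>0$. There are nodes $x_k$, weights $\mu_k$ and boundary values with $\alpha_{-1}\alpha_0=\Theta\,\alpha_8\alpha_9$ for which (H2) holds.
\end{proposition}

We first find a cycle in a five-dimensional limit system. We then carry it back to \eqref{reduced} by four perturbations. Three standard facts about ordinary differential equations will be used.
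\begin{itemize}
\item[(F1).] A linearly stable cycle persists under $C^1$-small changes of the vector field.
\item[(F2).] Let $f$ and $g$ be smooth. If $\dot x=f(x,g(x,0),0)$ has a linearly stable cycle, then so does $\dot x=f(x,y,\nu)$, $\nu\dot y=g(x,\nu)-y$ for small $\nu>0$. The $x$-component converges to the original cycle as $\nu\to0$ \cite{Fen}.
\item[(F3).] In a smooth family with parameter $\beta$, suppose that a simple pair of eigenvalues $\lambda(\beta),\overline{\lambda(\beta)}$ of an equilibrium crosses the imaginary axis transversally, and that the others have negative real part. Then a branch of cycles of small amplitude $\rho$ bifurcates. If $\operatorname{Re}\lambda(\beta(\rho))=\Gamma\rho^2+o(\rho^2)$ with $\Gamma>0$, these cycles are linearly stable \cite{HKW}.
\end{itemize}

\subsection{Hopf Bifurcation in the Limit System}
For $\kappa,\beta>0$ and $S=1-e^{-y_8}$, consider
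\begin{align}\label{five}
\begin{gathered}
\dot y_1=S-\kappa y_1,\qquad \dot y_3=y_1-y_3,\qquad \dot y_5=y_3-y_5,\qquad \dot y_7=y_5-y_7,\\
\beta\dot y_8=y_7-y_1-\kappa S .
\end{gathered}
\end{align}

\begin{lemma}\label{lem41}
For small $\kappa>0$, there is $\beta$ near $3/8$ for which \eqref{five} has a linearly stable cycle. The function $y_1+\kappa S$ is not constant on this cycle.
\end{lemma}
\begin{proof}
The characteristic polynomial at the origin is $\beta^{-1}(\lambda+\kappa)(1+\lambda)^3\Delta(\lambda)$, where
\[
\Delta(\lambda)=\beta\lambda+W(\lambda),\qquad W(\lambda)=\kappa+\frac{1-(1+\lambda)^{-3}}{\lambda+\kappa}.
\]
For $\kappa=0$ and $\beta=3/8$,
\begin{align}\label{factor}
\Delta(\lambda)=\frac{(\lambda^2+3)(3\lambda^2+9\lambda+8)}{8(1+\lambda)^3}.
\end{align}
So the eigenvalues are $0$, $\pm\ii\omega_0$ with $\omega_0=\sqrt3$, and a pair with real part $-3/2$. From \eqref{factor} we compute
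\begin{align}\label{numbers}
\begin{gathered}
\Delta'(\ii\omega_0)=\frac{27+\sqrt3\,\ii}{32},\qquad
\frac{\ii\omega_0\beta}{\Delta'(\ii\omega_0)}=\frac{3+27\sqrt3\,\ii}{61},\\
\frac{\ii\omega_0\beta}{\Delta(2\ii\omega_0)}=\frac{35+18\sqrt3\,\ii}{54+28\sqrt3\,\ii}.
\end{gathered}
\end{align}
The derivative $d\lambda/d\beta=-\lambda/\Delta'(\lambda)$ has real part $-8/61$ at $\ii\omega_0$. For small $\kappa>0$, the implicit function theorem gives a transversal crossing at some $\beta_\kappa\to3/8$, with frequency $\omega_\kappa\to\omega_0$. The eigenvalue near $0$ is simple and hence real. It is negative, because the polynomial has positive coefficients. Thus (F3) gives a branch of cycles, and it remains to find the sign of $\Gamma$.

Let a cycle on the branch have frequency $\omega$, and let $S_n$ and $y_{8,n}$ be the Fourier coefficients of $S$ and $y_8$. We take $S_1=\rho>0$ as the amplitude. Then $S-2\rho\cos\omega s=O(\rho^2)$. Eliminating $y_1,\dots,y_7$ from \eqref{five} gives
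\[
\ii n\omega\beta\,y_{8,n}+W(\ii n\omega)S_n=0,\qquad y_8=S+\tfrac12S^2+\tfrac13S^3+O(\rho^4).
\]
Since $W(0)=\kappa\ne0$, we have $S_0=0$. The cases $n=2$ and $n=1$ read
\[
\Delta(2\ii\omega)S_2+\ii\omega\beta\rho^2=O(\rho^3),\qquad
\Delta(\ii\omega)\rho+\ii\omega\beta(\rho S_2+\rho^3)=O(\rho^4).
\]
Also $\Delta(\ii\omega)=(\Delta'(\ii\omega_\kappa)+o(1))(\ii\omega-\lambda(\beta))$ as $\rho\to0$. Hence $\operatorname{Re}\lambda(\beta)=\Gamma_\kappa\rho^2+o(\rho^2)$, where
\[
\Gamma_\kappa=\operatorname{Re}\left[\frac{\ii\omega_\kappa\beta_\kappa}{\Delta'(\ii\omega_\kappa)}\Big(1-\frac{\ii\omega_\kappa\beta_\kappa}{\Delta(2\ii\omega_\kappa)}\Big)\right].
\]
By \eqref{numbers}, as $\kappa\to0$,
\[
\Gamma_\kappa\to\operatorname{Re}\left[\frac{3+27\sqrt3\,\ii}{61}\cdot\frac{933+4\sqrt3\,\ii}{2634}\right]=\frac{2475}{61\cdot2634}>0 .
\]
So the small cycles are linearly stable.

If $y_1+\kappa S$ were constant on a cycle, $y_1$ would be a periodic solution of a stable linear scalar equation with constant forcing. Then $y_1$, and so $S$, would be constant. This is impossible, since $S_1=\rho>0$.
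\end{proof}

\subsection{Junction Equations}
Let $p_1,\dots,p_8>0$ and $f_k^\pm\ge0$ for $0\le k\le8$. Consider
\begin{align}\label{junction}
p_e\dot v_e=-\sigma_eI+F_{e-1}-F_e\quad(1\le e\le8),\qquad \sum_{e=1}^8\sigma_ev_e=0,
\end{align}
with
\begin{align}\label{EM}
F_k=f_k^+e^{v_k}-f_k^-e^{v_{k+1}},\qquad v_0=v_9=0 .
\end{align}
The constraint determines
\begin{align}\label{I}
I=\Big(\sum_ep_e^{-1}\Big)^{-1}\sum_ep_e^{-1}\sigma_e(F_{e-1}-F_e),
\end{align}
so \eqref{junction} is a seven-dimensional system. The law \eqref{EM} has the form of the Ebers--Moll model of a transistor \cite{EM}, with junction voltages $v_e$ and capacitances $p_e$.

\begin{lemma}\label{lem42}
Given $\Theta>0$, there are positive $p_e$ and $f_k^\pm$, with $\prod_{k=0}^8f_k^+/f_k^-=\Theta$, such that \eqref{junction}--\eqref{EM} has a linearly stable cycle on which $I$ is not constant.
\end{lemma}
\begin{proof}
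Fix $\kappa$ and $\beta$ from Lemma \ref{lem41}. For $\nu,\delta>0$, take
\[
(p_1,\dots,p_8)=\Big(\frac\kappa\delta,\ \nu,\ \frac1\delta,\ \frac\nu\delta,\ \frac1\delta,\ \frac\nu\delta,\ \frac1\delta,\ \beta\Big)
\]
and
\[
f_k^+=\frac1\delta,\ \ f_k^-=0\ \ (k\text{ odd}),\qquad f_0^\pm=\frac{\kappa^2}\delta,\qquad f_2^\pm=\kappa,\qquad f_4^\pm=f_6^\pm=\frac1\delta,\qquad f_8^\pm=0 .
\]
Write $v_e=\delta y_e$ for $e\ne2,8$, and put $v_8=y_8$ and $I=\delta^{-1}+h$. The constraint gives
\[
v_2=-y_8+\delta(y_1+y_3+y_5+y_7-y_4-y_6).
\]
In the variables $y$, the vector field and the function $h$ extend smoothly to $\delta=0$. There the system is
\begin{align}\label{seven}
\begin{aligned}
\kappa\dot y_1&=h-(1+\kappa^2)y_1,& \dot y_3&=h-\kappa S-y_3,\\
\nu\dot y_4&=y_3+y_5-h-y_4,& \dot y_5&=h+y_4-2y_5,\\
\nu\dot y_6&=y_5+y_7-h-y_6,& \dot y_7&=h+y_6-2y_7,\\
\beta\dot y_8&=y_7-h,& h&=\frac{\beta(y_1+\kappa S)+\nu y_7}{\beta+\nu}.
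\end{aligned}
\end{align}
The formula for $h$ comes from the equation with $e=2$, which reads $\nu\dot y_8=h-y_1-\kappa S$.

The variables $y_4$ and $y_6$ are fast variables of the form in (F2). At $\nu=0$ we have $h=y_1+\kappa S$, $y_4=y_3+y_5-h$ and $y_6=y_5+y_7-h$, and \eqref{seven} reduces to \eqref{five}. So \eqref{seven} has a linearly stable cycle for a small $\nu>0$, which we fix. By (F1), the cycle persists for a small $\delta>0$, which we also fix.

Finally, we replace the zero coefficients by small positive ones. We first choose $f_k^-$ for odd $k$. We then choose the ratio $f_8^+/f_8^-$ so that the product equals $\Theta$, and take both $f_8^+$ and $f_8^-$ small. The cycle persists by (F1). At each step the current changes continuously, so it remains nonconstant.
\end{proof}

\subsection{Choice of the Permanent Charge}
\begin{proof}[Proof of Proposition \ref{prop41}]
Take the parameters from Lemma \ref{lem42}, and define the nodes by $x_e-x_{e-1}=1/p_e$. Put
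\[
V_e(M)=\sigma_e\big(\psi^M(x_e)-\psi^M(x_{e-1})\big).
\]
The Poisson equation and its boundary conditions give
\begin{align}\label{MV}
M_k=p_kV_k+p_{k+1}V_{k+1},\qquad \sum_e\sigma_eV_e=0 .
\end{align}
So $M\mapsto(V_e)$ is a linear isomorphism onto this hyperplane.

For a large number $\Lambda$, define $M_0^*,\dots,M_8^*$ by
\begin{align}\label{Mstar}
M_0^*=\Lambda,\qquad \frac{D_{\sigma_e}M_e^*}{D_{\sigma_{e-1}}M_{e-1}^*}=\frac{f_{e-1}^-}{f_e^+}.
\end{align}
Let $V_e^*=V_e(M_1^*,\dots,M_7^*)$. Set $\mu_0=1$ and choose $\mu_1,\dots,\mu_8$ successively so that
\[
\frac{D_{\sigma_{e-1}}M^*_{e-1}e^{V_e^*}}{\mu_{e-1}\mu_e}=f_e^+ .
\]
By \eqref{Mstar}, we then also have $D_{\sigma_e}M^*_ee^{V_e^*}/(\mu_{e-1}\mu_e)=f_{e-1}^-$. Choose the boundary values
\[
\alpha_{-1}=\frac{\mu_0f_0^+}{D_-},\qquad \alpha_0=\frac{M_0^*}{\mu_0},\qquad \alpha_8=\frac{M_8^*}{\mu_8},\qquad \alpha_9=\frac{\mu_8f_8^-}{D_-}.
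\]
By \eqref{Mstar},
\[
\frac{\alpha_{-1}\alpha_0}{\alpha_8\alpha_9}=\frac{f_0^+M_0^*}{f_8^-M_8^*}=\prod_{k=0}^8\frac{f_k^+}{f_k^-}=\Theta .
\]

In the variables $v_e=V_e-V_e^*$, with $v_0=v_9=0$, the fluxes \eqref{flux} become
\begin{align}\label{fullflux}
F_k=f_k^+n_{k-1}e^{v_k}-f_k^-n_{k+1}e^{v_{k+1}} .
\end{align}
Here $n_{-1}=n_0=n_8=n_9=1$, and
\[
n_k=\frac{M_k}{M_k^*}=1+\frac{p_kv_k+p_{k+1}v_{k+1}}{M_k^*},\qquad 1\le k\le7 .
\]
By \eqref{MV}, system \eqref{reduced} is equivalent to \eqref{junction} with the fluxes \eqref{fullflux}. Moreover, \eqref{I} equals $I^0(M)$.

As $\Lambda\to\infty$, each $n_k$ tends to $1$ in $C^1$ on bounded sets of $v$. By (F1), the cycle of Lemma \ref{lem42} persists for large $\Lambda$. On it, all $M_k$ are positive and the current is not constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Apply Proposition \ref{prop41} with $\Theta=l_+l_-/(r_+r_-)$, and take $\Phi$ and $\epsilon$ as in \eqref{example}. Define $\theta>0$ by $\theta^4\epsilon\,\alpha_{-1}\alpha_0=l_+l_-$. Then also $\theta^4\epsilon\,\alpha_8\alpha_9=r_+r_-$.

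For each $\chi$, modify $\Phi$ smoothly near the two ends so that
\[
\theta^2\alpha_0w_+(0)=l_+,\qquad \theta^2\alpha_8w_+(L)=r_+,\qquad \theta^2\Phi''(0)=l_+-l_-,\qquad \theta^2\Phi''(L)=r_+-r_- .
\]
This can be done in arbitrarily thin layers, with a bound on $|\Phi|$ that does not depend on their width. We take them so thin that $w_\pm$ change by less than $1/\chi$ in $L^1$. Then (H1) still holds.

Since $w_+w_-=\epsilon$, the boundary concentrations produced by \eqref{data} are now $\theta^{-2}l_\pm$ and $\theta^{-2}r_\pm$. For a fixed large $\chi$, Theorems \ref{thm1} and \ref{thm2} give a linearly stable periodic solution $(c,\phi)$ with nonconstant current. The functions
\[
\theta^2c_\pm(\theta x,\theta^2t),\qquad \phi(\theta x,\theta^2t)
\]
solve \eqref{pnp} on $(0,L/\theta)$ with the permanent charge $\theta^2Q(\theta x)$ and the prescribed boundary concentrations. The contacts are neutral by the choice of $\Phi''$ at the ends. Every solution that starts close to the periodic orbit converges to it, and so does not converge to a steady state.
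\end{proof}

\section{Discussion}\label{sec5}
We have shown that electrodiffusion alone can turn a constant voltage into a stable alternating current. The mechanism is visible in \eqref{five}. Positive carriers pass through the junctions $3$, $5$ and $7$ one after another, and so reach the last junction with a delay. Transit time is a known source of negative resistance, going back to Shockley \cite{Sh}. Here the second junction acts as an inductance and the last one as a capacitance, so no external resonator is needed. At $\kappa=0$, the function $e^{-y_8}$ satisfies a logistic equation with distributed delay.

Several questions remain open. Our parameters come from a sequence of limits, and we do not estimate how large the permanent charge must be. We do not know the smallest number of junctions that can produce oscillations, or whether all solutions converge when $Q\equiv0$. It would also be interesting to decide whether \eqref{reduced} and \eqref{pnp} have chaotic attractors when $K$ is large.

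\end{document}
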